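\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\br}{{\bm\rho}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bk}{{\bm\kappa}}

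\title{The Exponentially Fading Memory Signature as an Infinite Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of two theorems of Abi Jaber and Sotnikov: the exponentially fading memory (EFM) signature of a weighted rough path exists over the infinite past, and it depends continuously on that path. The exponential weights are absorbed into a family of Banach algebra norms. In these norms the signature is an infinite product whose factors approach the unit geometrically, and all its levels are built at once. Continuity follows because the construction converges uniformly on balls. No estimate from the theory of controlled rough paths is used. The same argument also gives a local Lipschitz bound, uniform in time and summed over all levels.
\end{abstract}

\section{Introduction}

A system has \textit{fading memory} when two inputs that are close over the recent past produce close outputs, whatever happened long before. \citet{Boyd} expressed this as continuity for a weighted norm. The basic linear example is the exponential moving average, which is well-defined for an elementary reason: it is dominated by a geometric series.

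The \textit{exponentially fading memory signature} of \citet{AJS} is a nonlinear version of this average, modelled on the path signature of \citet{Chen}. For a path $X$ in $\R^d$ and positive rates $\bl=(\bl^1,\dots,\bl^d)$, its coordinates at time $t$ are
\begin{equation}\label{eq:intro}
\int_{-\infty<u_1<\dots<u_n<t}e^{-\bl^{i_1}(t-u_1)}dX^{i_1}_{u_1}\cdots e^{-\bl^{i_n}(t-u_n)}dX^{i_n}_{u_n}.
\end{equation}
Their main result gives a meaning to \eqref{eq:intro} for rough signals and establishes its weighted H\"older regularity. A companion theorem proves the fading memory property. These are Theorems~3.12 and~3.13 in the revised version of their paper, whose numbering we follow.

The original proof, the only one we know, builds on the controlled paths of \citet{Gubinelli}. It introduces exponentially weighted spaces of controlled paths, proves an improper integration theorem in these spaces, and applies it once for each level. Continuity takes a second induction, which calls on the stability theorem for rough integrals \citep{FH}.

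Here we show that the elementary reason is enough for the whole signature. The proof rests on three observations:
\begin{enumerate}
\item The weights define a decreasing family of submultiplicative norms, indexed by time.
\item In these norms, the signature of the $k$-th most recent block of time is geometrically close to the unit, so the product over all blocks converges.
\item This product solves the integral recursion defining \eqref{eq:intro}. It is also obtained from polynomials in the increments of the input by uniform limits, hence is continuous.
\end{enumerate}

The ingredients have a long history. On a short interval, the signature comes from the extension theorem of \citet{Lyons}, in the Banach algebra form due to \citet*{FPM}; see also \citet{CL}. Lemma~\ref{lem:local} is their result, and we reprove it by the point removal argument of \citet{Young}, with an induction in the manner of \citet{Davie}. Composing blocks backwards in time is the standard way to build stationary solutions of contracting recursions \citep{DF}.

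The closest precedents for our treatment of the past are in \citet{AJS} itself. Their improper integrals are also estimated by a geometric series over short intervals, and their continuity proof also truncates the past. Moreover, their ergodicity theorem for Brownian motion (Theorem~5.3) combines Chen's identity with the submultiplicativity of the $\ell^1$ norm. Our estimate \eqref{eq:forget} is a pathwise form of that computation. What we add is that, in suitable norms, it constructs the rough EFM signature and makes the weighted integration theory unnecessary for this purpose. Their integration theorem for general integrands (Theorem~7.4) is neither used nor reproved.

Among later works, \citet{Bloch} allow matrix-valued rates and general clocks, for paths of finite $p$-variation with $p<2$ on a compact interval, and \citet{Hager} study general memory kernels. \citet{Ohnishi} uses infinite Chen products for piecewise linear paths of finite length.

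We prove existence and regularity (Theorem~\ref{thm:existence}) and the fading memory property (Theorem~\ref{thm:fading}) under exactly the original assumptions. The proofs quote no result from rough path theory. We also obtain a bound on the sum of all levels, and a Lipschitz estimate (Remark~\ref{rem:lip}).

\paragraph{Outline.} Section~\ref{sec:example} shows the mechanism in dimension one. Section~\ref{sec:def} contains the definitions and the two statements. All proofs are in Section~\ref{sec:proofs}.

\section{A motivating example}\label{sec:example}

Let $d=1$, let $X$ be Lipschitz, and write $\lambda$ for the rate. Cutting the past into blocks of length $h$ gives
\[
U_t:=\int_{-\infty}^te^{-\lambda(t-u)}dX_u=\sum_{k\ge0}e^{-\lambda kh}\xi_k,
\qquad
\xi_k:=\int_{t-(k+1)h}^{t-kh}e^{-\lambda(t-kh-u)}dX_u,
\]
with $(\xi_k)$ bounded. The $n$-th integral in \eqref{eq:intro} equals $U_t^n/n!$, so the generating series of these integrals is
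\[
\exp(zU_t)=\prod_{k\ge0}g_k,\qquad g_k:=\exp\big(ze^{-\lambda kh}\xi_k\big)=1+O(e^{-\lambda kh}).
\]
When $d\ge2$, the factors become tensor series and no longer commute. But an ordered product in a Banach algebra still converges as soon as $\sum_k|g_k-1|<\infty$. The roughness of $X$ therefore matters only inside a single block.

\section{The EFM signature of a weighted rough path}\label{sec:def}

\paragraph{Notations.} We fix $T\in\R$ and $\alpha\in(\frac13,\frac12]$. All times lie in $(-\infty,T]$, except that the initial time $s$ may equal $-\infty$ where stated. Vectors are compared coordinatewise by $\prec$, and $\bk^{\min}$, $\bk^{\max}$ are the extreme coordinates of $\bk\in\R^d$. A partition $\cP$ is viewed both as a finite set of points and as the list of its intervals. Its mesh is $|\cP|$.

\subsection{Preliminaries}

\paragraph{Tensor algebra.} An element $\ell$ of $T((\R^d))=\prod_{n\ge0}(\R^d)^{\otimes n}$ has levels $\ell^n$ and coordinates $\ell^w$, indexed by words $w=i_1\cdots i_n$. The product is $(p\otimes q)^w=\sum_{w'w''=w}p^{w'}q^{w''}$, with unit $\one$. We set $|\ell|:=\sum_w|\ell^w|$. Each level is finite-dimensional, so this choice of norm does not affect the spaces and topologies below.

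For $\bk\in\R^d$, put $\bk^w:=\bk^{i_1}+\dots+\bk^{i_n}$. The dilation $\D^\bk_\tau$, $\tau\in\R$, multiplies the coordinate $w$ by $e^{-\bk^w\tau}$.

\paragraph{Weighted spaces.} For $\beta>0$ and a function $A=(A_{u,v})_{u\le v\le T}$ with values in one level, let
\[
\|A\|_{\beta,\bk}:=\sup_{0<v-u<1}\frac{|\D^\bk_{T-u}A_{u,v}|}{(v-u)^\beta}.
\]
A path $f$, with increments $\delta f_{u,v}=f_v-f_u$, belongs to $\mathcal C_b^{\alpha,\bk}((-\infty,T])$ if $\|\delta f\|_{\alpha,\bk}$ and $\sup_t|\D^\bk_{T-t}f_t|$ are finite. We write $\mathcal C^\alpha([s,T])$ for the usual H\"older space. The next two definitions are those of \citet{AJS}.

\begin{definition}
The space $\mathscr C^{\alpha,\bk}$ is the set of pairs $\bX=(\X^1,\X^2)$, with $\X^k_{u,v}\in(\R^d)^{\otimes k}$, such that
\begin{equation}\label{eq:chen2}
\X^1_{u,v}=\X^1_{u,r}+\X^1_{r,v},\qquad
\X^2_{u,v}=\X^2_{u,r}+\X^2_{r,v}+\X^1_{u,r}\otimes\X^1_{r,v},\qquad u\le r\le v,
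\end{equation}
and $\|\bX\|_{\alpha,\bk}:=\|\X^1\|_{\alpha,\bk}+\|\X^2\|_{2\alpha,\bk}<\infty$. It carries the distance
\[
\varrho_{\alpha,\bk}(\bX,\bY):=\|\X^1-\Y^1\|_{\alpha,\bk}+\|\X^2-\Y^2\|_{2\alpha,\bk}.
\]
\end{definition}

In \eqref{eq:intro}, the role of $\bX$ is played by a lift of the discounted path $\int\D^\bl_{T-u}\,dX_u$. This lift is called $\bX^T$ in \citet{AJS}; we drop the superscript.

\begin{definition}\label{def:efm}
For $-\infty\le s\le t$, start from $\X^{-1}_{s,t}=0$ and $\X^0_{s,t}=1$, and set
\begin{equation}\label{eq:recursion}
\X^{n+1}_{s,t}:=\int_s^t\X^n_{s,u}\,d\bX_u,\qquad n\ge0.
\end{equation}
Here, for finite $R\in[s,t]$,
\begin{equation}\label{eq:integral}
\int_R^t\X^n_{s,u}\,d\bX_u:=\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\big(\X^n_{s,u}\otimes\X^1_{u,v}+\X^{n-1}_{s,u}\otimes\X^2_{u,v}\big)
\end{equation}
along partitions of $[R,t]$, and $\int_{-\infty}^t:=\lim_{R\to-\infty}\int_R^t$. If all these limits exist, we write $\X_{s,t}=(\X^n_{s,t})_{n\ge0}$ and say that the EFM signature
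\[
\X^\bl_{s,t}:=\D^{-\bl}_{T-t}\X_{s,t}
\]
is well-defined. Its levels are denoted by $\X^{\bl,n}_{s,t}$.
\end{definition}

By \eqref{eq:chen2}, the recursion returns the given $\X^1$ and $\X^2$ when $s$ is finite, so the notation is consistent. The rough path is not assumed to be geometric.

\subsection{Existence and fading memory}

From now on $0\prec\br\prec\bl$, and we put $\bmu:=\bl-\br$ and $m:=\bmu^{\min}>0$. For $M>0$, let
\[
\mathcal B_M:=\{\bX\in\mathscr C^{\alpha,-\bmu}\colon\ \|\bX\|_{\alpha,-\bmu}\le M\}.
\]

\begin{theorem}[Existence]\label{thm:existence}
Every $\bX\in\mathscr C^{\alpha,\br-\bl}$ has a well-defined EFM signature $\X^\bl_{s,t}$, for all $-\infty\le s\le t\le T$. Each level satisfies
\[
\X^{\bl,n}_{s,\cdot}\in\mathcal C^\alpha([s,T])\ \text{ for finite }s,
\qquad
\X^{\bl,n}_{-\infty,\cdot}\in\mathcal C_b^{\alpha,\br}((-\infty,T]).
\]
In addition, $|\D^\br_{T-t}\X^\bl_{s,t}|\le B$ for $\bX\in\mathcal B_M$, where $B$ depends only on $\alpha$, $m$ and $M$.
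\end{theorem}
\begin{proof}
See Subsection~\ref{sec:proof-existence}.
\end{proof}

\begin{theorem}[Fading memory]\label{thm:fading}
For $-\infty\le s\le t\le T$ and $n\ge0$, the map $\bX\mapsto\X^{\bl,n}_{s,t}$ is continuous on $\mathscr C^{\alpha,\br-\bl}$ for the distance $\varrho_{\alpha,\br-\bl}$. It is uniformly continuous on every ball $\mathcal B_M$.
\end{theorem}
\begin{proof}
See Subsection~\ref{sec:proof-fading}.
\end{proof}

\section{Infinite product view on the EFM signature}\label{sec:proofs}

We measure a tensor series as seen from time $t$ by
\[
|\ell|_t:=|\D^{-\bmu}_{T-t}\ell|=\sum_we^{\bmu^w(T-t)}|\ell^w|,
\]
so that $|\ell|=|\ell|_T\le|\ell|_t$. Since $\bmu^{w'w''}=\bmu^{w'}+\bmu^{w''}$, the weighted $\ell^1$ space $\cA_t:=\{\ell\colon|\ell|_t<\infty\}$ is a Banach algebra:
\begin{equation}\label{eq:N1}
|p\otimes q|_t\le|p|_t\,|q|_t,\qquad|\one|_t=1.
\end{equation}
Since $\bmu^w\ge m$ for every nonempty word, we have for $u\le t$
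\begin{equation}\label{eq:N2}
|\ell|_t\le|\ell|_u,\qquad\text{and}\qquad|\ell|_t\le e^{-m(t-u)}|\ell|_u\quad\text{if }\ell^0=0.
\end{equation}
Fix $\bX\in\mathcal B_M$. In these norms the assumption has no visible weight:
\begin{equation}\label{eq:H}
|\X^k_{u,v}|_u\le M(v-u)^{k\alpha},\qquad k=1,2,\quad 0\le v-u<1.
\end{equation}

\subsection{Products over a short interval}

Let $\Xi_{u,v}:=\one+\X^1_{u,v}+\X^2_{u,v}$. For a partition $\cP=\{t_0<\dots<t_N\}$, let
\[
\Pi_\cP:=\Xi_{t_0,t_1}\otimes\dots\otimes\Xi_{t_{N-1},t_N},
\]
an empty product being $\one$. By \eqref{eq:chen2},
\[
\Xi_{u,r}\otimes\Xi_{r,v}-\Xi_{u,v}=\X^1_{u,r}\otimes\X^2_{r,v}+\X^2_{u,r}\otimes\X^1_{r,v}+\X^2_{u,r}\otimes\X^2_{r,v}.
\]
Put $\gamma:=3\alpha>1$. For $u\le r\le v\le t$ with $v-u<1$, \eqref{eq:N1}--\eqref{eq:H} give
\begin{equation}\label{eq:defect}
|\Xi_{u,v}-\one|_t\le2M(v-u)^\alpha,\qquad
|\Xi_{u,r}\otimes\Xi_{r,v}-\Xi_{u,v}|_t\le3M^2(v-u)^\gamma.
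\end{equation}
Set $K:=12M^2\sum_{j\ge1}(2/j)^\gamma$, and fix $h\in(0,1)$, depending only on $\alpha$ and $M$, with $(2M+K)h^\alpha\le1$.

\begin{lemma}\label{lem:local}
If $0\le t-s\le h$, the limit $S_{s,t}:=\lim_{|\cP|\to0}\Pi_\cP$ along partitions of $[s,t]$ exists in $\cA_t$. It satisfies $S^0_{s,t}=1$ and $S_{s,t}=S_{s,u}\otimes S_{u,t}$ for $u\in[s,t]$. Moreover, for every partition $\cP$ of $[s,t]$,
\begin{equation}\label{eq:local}
|S_{s,t}-\one|_t\le\Big(\frac{t-s}h\Big)^\alpha,\qquad
|S_{s,t}-\Pi_\cP|_t\le4K(t-s)|\cP|^{\gamma-1}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Removing points.} We show by induction on $N\ge1$ that, whenever $t-s\le h$ and $\cP$ divides $[s,t]$ into $N$ intervals,
\begin{equation}\label{eq:young}
|\Pi_\cP-\Xi_{s,t}|_t\le12M^2(t-s)^\gamma\sum_{j=1}^{N-1}(2/j)^\gamma\le K(t-s)^\gamma.
\end{equation}
Note first that \eqref{eq:young} and \eqref{eq:defect} imply
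\begin{equation}\label{eq:two}
|\Pi_\cP-\one|_t\le(2M+K)(t-s)^\alpha\le\Big(\frac{t-s}h\Big)^\alpha,\qquad\text{hence}\qquad|\Pi_\cP|_t\le2.
\end{equation}
The case $N=1$ is trivial. For $N\ge2$, the $N-1$ lengths $t_{i+1}-t_{i-1}$ add up to at most $2(t-s)$. So some interior point $r$ has neighbours $u<v$ with $v-u\le2(t-s)/(N-1)$. Now
\[
\Pi_\cP-\Pi_{\cP\setminus\{r\}}=\Pi_{\cP\cap[s,u]}\otimes\big(\Xi_{u,r}\otimes\Xi_{r,v}-\Xi_{u,v}\big)\otimes\Pi_{\cP\cap[v,t]}.
\]
The outer products have fewer than $N$ factors, so each has $|\cdot|_t\le2$ by the induction hypothesis, \eqref{eq:two} and \eqref{eq:N2}. By \eqref{eq:defect}, the difference has norm at most $12M^2(t-s)^\gamma(2/(N-1))^\gamma$. Adding \eqref{eq:young} for $\cP\setminus\{r\}$ closes the induction.

\textbf{Step 2. Passing to the limit.} If $\cQ$ refines $\cP$, replacing one factor at a time gives
\[
\Pi_\cQ-\Pi_\cP=\sum_{[u,v]\in\cP}\Pi_{\cQ\cap[s,u]}\otimes\big(\Pi_{\cQ\cap[u,v]}-\Xi_{u,v}\big)\otimes\Pi_{\cP\cap[v,t]}.
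\]
By Step~1, the norm of this sum is at most $4K\sum(v-u)^\gamma\le4K(t-s)|\cP|^{\gamma-1}$. Any two partitions have a common refinement, so $\Pi_\cP$ is Cauchy as $|\cP|\to0$. This bound and \eqref{eq:two} yield \eqref{eq:local} in the limit. Using partitions that contain $u$ yields $S_{s,t}=S_{s,u}\otimes S_{u,t}$.
\end{proof}

\subsection{Products over the infinite past}

For arbitrary finite $s\le t$, define $S_{s,t}$ as the ordered product of the $S_{u,v}$ over a partition of $[s,t]$ with mesh at most $h$. By Lemma~\ref{lem:local}, refining the partition leaves the product unchanged. Hence $S_{s,t}$ does not depend on the partition, and
\begin{equation}\label{eq:chen}
S_{s,t}=S_{s,u}\otimes S_{u,t},\qquad s\le u\le t.
\end{equation}

\begin{proposition}\label{prop:past}
Let $B:=\prod_{k\ge0}(1+e^{-mkh})<\infty$. The limit $S_{-\infty,t}:=\lim_{s\to-\infty}S_{s,t}$ exists in $\cA_t$. For $-\infty\le s\le u\le t$ with $u$ finite, the identity \eqref{eq:chen} holds, and
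\begin{align}
|S_{s,t}|_t&\le B,\label{eq:bound}\\
|S_{s,t}-S_{u,t}|_t&\le2B^2e^{-m(t-u)}.\label{eq:forget}
\end{align}
\end{proposition}

\begin{proof}
Let $s$ be finite, and cut $[s,t]$ at $t-h,\,t-2h,\dots$ The factor $g_k$ attached to the piece ending at $t-kh$ satisfies, by \eqref{eq:N2} and \eqref{eq:local},
\[
|g_k-\one|_t\le e^{-mkh}\,|g_k-\one|_{t-kh}\le e^{-mkh}.
\]
This proves \eqref{eq:bound}. Then \eqref{eq:chen} and \eqref{eq:N2} give
\[
|S_{s,t}-S_{u,t}|_t=|(S_{s,u}-\one)\otimes S_{u,t}|_t\le e^{-m(t-u)}(B+1)B,
\]
which proves \eqref{eq:forget}. Thus $S_{s,t}$ is Cauchy as $s\to-\infty$, and \eqref{eq:chen}--\eqref{eq:forget} pass to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}\label{sec:proof-existence}

Fix $s\in[-\infty,T]$. Below, $u$ and $v$ are finite and $s\le u<v\le T$.

\paragraph{Step 1. The product is the sequence of iterated integrals.} Let $v-u\le h$. By \eqref{eq:chen}, \eqref{eq:bound} and \eqref{eq:local} for the trivial partition,
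\begin{equation}\label{eq:expansion}
S_{s,v}-S_{s,u}=S_{s,u}\otimes(S_{u,v}-\one)=S_{s,u}\otimes(\X^1_{u,v}+\X^2_{u,v})+E_{u,v},\qquad|E_{u,v}|\le4BK(v-u)^\gamma.
\end{equation}
Take level $n+1$ and sum over a partition $\cP$ of $[R,t]$, where $R\in[s,t]$ is finite. The left side telescopes, and the errors total at most $4BK(t-R)|\cP|^{\gamma-1}$. Therefore, with $S^{-1}:=0$,
\[
\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\big(S^n_{s,u}\otimes\X^1_{u,v}+S^{n-1}_{s,u}\otimes\X^2_{u,v}\big)=S^{n+1}_{s,t}-S^{n+1}_{s,R}.
\]
If $s$ is finite, the last term vanishes for $R=s$. If $s=-\infty$, it tends to zero as $R\to-\infty$, because $|S^{n+1}_{s,R}|\le Be^{-m(T-R)}$ by \eqref{eq:N2} and \eqref{eq:bound}. So $S$ satisfies the recursion \eqref{eq:recursion}, which determines each level from the previous ones. All limits in Definition~\ref{def:efm} thus exist, and $\X_{s,t}=S_{s,t}$.

Level $n$ of \eqref{eq:expansion} also shows that $\X^n_{s,\cdot}$ is controlled by $\bX$ on compact intervals, with derivative $\X^{n-1}_{s,\cdot}$. Hence \eqref{eq:integral} is a rough integral in the usual sense.

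\paragraph{Step 2. Weighted bounds.} First, $|\D^\br_{T-t}\X^\bl_{s,t}|=|S_{s,t}|_t\le B$. Next, let $\tau:=v-u<1$. We have
\[
|S_{s,v}-S_{s,u}|_v\le2B(\tau/h)^\alpha.
\]
For $\tau\le h$ this follows from the first equality in \eqref{eq:expansion}, with \eqref{eq:bound} and \eqref{eq:local}. For $\tau>h$ it follows from \eqref{eq:bound}. As in \citet{AJS}, we separate the increment of the signature from that of the weight:
\[
\D^\br_{T-u}\big(\X^\bl_{s,v}-\X^\bl_{s,u}\big)
=\D^\br_\tau\,\D^{-\bmu}_{T-v}\big(S_{s,v}-S_{s,u}\big)+\big(\D^\bl_\tau-\mathrm{Id}\big)\D^{-\bmu}_{T-u}S_{s,u}.
\]
On level $n$, the operator $\D^\br_\tau$ has norm at most $1$, and $\D^\bl_\tau-\mathrm{Id}$ has norm at most $n\bl^{\max}\tau$. Consequently,
\[
\big|\D^\br_{T-u}\big(\X^{\bl,n}_{s,v}-\X^{\bl,n}_{s,u}\big)\big|\le B\big(2h^{-\alpha}+n\bl^{\max}\big)\tau^\alpha.
\]
For $s=-\infty$, the two bounds say that $\X^{\bl,n}_{-\infty,\cdot}\in\mathcal C_b^{\alpha,\br}((-\infty,T])$. For finite $s$, removing the weight costs a factor of at most $e^{n\br^{\max}(T-s)}$, so $\X^{\bl,n}_{s,\cdot}\in\mathcal C^\alpha([s,T])$.\qed

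\subsection{Fading memory property: proof of Theorem~\ref{thm:fading}}\label{sec:proof-fading}

Fix $M$ and $t$. The constants $K$, $h$ and $B$ are the same for all $\bX\in\mathcal B_M$. Consider the class of bounded, uniformly continuous maps from $\mathcal B_M$ to $\cA_t$. It is stable under sums, products and uniform limits.

The class contains $\bX\mapsto\X^k_{u,v}$ for $k=1,2$, $v\le t$ and $v-u<1$, because $|\X^k_{u,v}-\Y^k_{u,v}|_t\le\varrho_{\alpha,-\bmu}(\bX,\bY)$. It therefore contains, in turn:
\begin{itemize}
\item the finite products $\Pi_\cP$, for partitions of $[u,v]$ with $v\le t$ and $v-u\le h$;
\item their limits $S_{u,v}$, which are uniform by \eqref{eq:local};
\item the finite products $S_{s,t}$, for $s>-\infty$;
\item their limit $S_{-\infty,t}$, which is uniform by \eqref{eq:forget}.
\end{itemize}
Since $\X_{s,t}=S_{s,t}$ and
\[
|\X^{\bl,n}_{s,t}-\Y^{\bl,n}_{s,t}|\le e^{n\br^{\max}(T-t)}|\X_{s,t}-\Y_{s,t}|_t,
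\]
the map $\bX\mapsto\X^{\bl,n}_{s,t}$ is uniformly continuous on $\mathcal B_M$. Every point of $\mathscr C^{\alpha,-\bmu}$ is interior to some $\mathcal B_M$, so the map is continuous everywhere.\qed

\begin{remark}[Lipschitz estimate]\label{rem:lip}
More is true. Let $B'$ be the constant $B$ corresponding to $M+1$. Then, for $\bX,\bY\in\mathcal B_M$,
\[
\sup_{-\infty\le s\le t\le T}\big|\D^\br_{T-t}\big(\X^\bl_{s,t}-\Y^\bl_{s,t}\big)\big|\le B'\,\varrho_{\alpha,\br-\bl}(\bX,\bY).
\]
To see this, assume $\varepsilon:=\varrho_{\alpha,\br-\bl}(\bX,\bY)>0$. Multiply pairs of tensor series componentwise, and give them the two-point Lipschitz algebra norms \citep{Sherbert}
\[
|(p,q)|_t:=\max(|p|_t,|q|_t)+\varepsilon^{-1}|p-q|_t.
\]
These norms are complete and satisfy \eqref{eq:N2}. They satisfy \eqref{eq:N1} because $p\otimes p'-q\otimes q'=(p-q)\otimes p'+q\otimes(p'-q')$. The pairs $(\X^k,\Y^k)$ satisfy \eqref{eq:chen2}, and also \eqref{eq:H} with $M+1$ in place of $M$. Lemma~\ref{lem:local} and Proposition~\ref{prop:past} use nothing else, and they construct $(\X_{s,t},\Y_{s,t})$ componentwise. The bound \eqref{eq:bound} for this pair gives $|\X_{s,t}-\Y_{s,t}|_t\le B'\varepsilon$, as claimed.\hfill{\tiny$\blacksquare$}
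\end{remark}

\end{document}
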